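\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\Sch}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Inhomogeneous Calder\'on-Zygmund type operators on $h^p$]{A short proof of the continuity of inhomogeneous Calder\'on-Zygmund type operators on $h^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dafni, Lau, Picon and Vasconcelos on the boundedness of inhomogeneous Calder\'on-Zygmund operators on the local Hardy spaces $h^p(\Rn)$, $0<p\le 1$. One pointwise inequality for the maximal function replaces the decomposition of molecules into exact and approximate atoms. The argument also gives their theorem on strongly singular operators, together with the critical exponent.
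\end{abstract}

\maketitle

\section{Introduction}

To show that a singular integral operator $T$ is bounded on the Hardy space $H^p(\Rn)$, $0<p\le1$, one usually tests it on an atom $a$. The function $Ta$ is concentrated near the support of $a$, and if its moments vanish up to order $\gamma_p=n(1/p-1)$, it is a molecule in the sense of Coifman, Taibleson and Weiss \cite{CW,TW}. Its norm is then estimated by cutting it back into atoms.

In the local spaces $h^p(\Rn)$ of Goldberg \cite{Goldberg}, the moments only have to be small. Komori \cite{Komori} showed that a bound on the integral of the molecule suffices when $n/(n+1)<p<1$, and Ding, Han and Zhu \cite{DHZ} applied this to inhomogeneous Calder\'on-Zygmund operators. For $p=1$, Dafni and Yue \cite{DY} used atoms whose integral is logarithmically small. The whole range was treated by Dafni, Lau, Picon and Vasconcelos \cite{DLPV}. For a molecule $g$ associated to a small ball $B(x_B,r)$, they ask that the moments of order less than $\gamma_p$ be bounded and that
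$$
\left|\int g(x)(x-x_B)^\alpha dx\right|\le C\left[\log\left(1+\frac1r\right)\right]^{-1/p}\quad\text{if }|\alpha|=\gamma_p .
$$
Their main result \cite[Theorem 5.3]{DLPV} is that an inhomogeneous Calder\'on-Zygmund operator is bounded on $h^p(\Rn)$ under the matching Campanato-type condition on $T^*[(\cdot-x_B)^\alpha]$. They later proved that this condition is necessary \cite{DLPV2}. Related results can be found in \cite{BL,CPV,ElA,LV}.

The proof in \cite{DLPV} adapts the classical molecular decomposition \cite[Theorem III.7.16]{GR}. One builds polynomials dual to the monomials on each dyadic annulus, removes the moments of the molecule there, and sums the corrections by parts. This produces two infinite families of atoms and one approximate atom, which requires a maximal function estimate of its own. The same scheme appears in the recent work \cite{Lau} on twisted Hardy spaces. The passage from atoms to the whole space is made in \cite{DLPV} by appealing to a local analogue of the results of \cite{MSV} on finite atomic decompositions.

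Our purpose is to prove the theorem, for all the parameters allowed in \cite{DLPV}, without these constructions. Let $m_\phi g=\sup_{0<t<1}|\phi_t*g|$, where $\phi$ has small support, and let $\widetilde A$ be an enlargement of the annulus $A=\{R\le|x-x_B|<2R\}$. Then on $A$,
$$
m_\phi g\le m_\phi(g\chi_{\widetilde A})+\sup_{R<t<1}\|\phi_t*g\|_{L^\infty}.
$$
The first term involves no cancellation. The second involves no decay in $x$, so a single use of Taylor's formula bounds it by the global moments of $g$. The logarithm appears as the number of dyadic values of $R$ between $r$ and $1$.

The ingredients are classical. Separating small from large scales and expanding the test function is the textbook treatment of atoms \cite[Chapter III]{Stein}. It is applied to compactly supported approximate atoms in \cite[Section 3]{DLPV}, and direct maximal estimates are also known for molecules with vanishing moments (see for instance \cite{NS}). What we add is that, in the form above, it handles integral decay and approximate cancellation at once. The size estimate for $Ta$ and the use of the Campanato condition are as in \cite{DLPV}. To pass from atoms to $h^p(\Rn)$ we mollify, an idea used for the same purpose on $H^p(\Rn)$ by Yang and Zhou \cite{YZ}.

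Section \ref{sec-notation} lists the facts that we quote, which are basic properties of $h^p(\Rn)$ and the Hardy-Littlewood maximal theorem. Section \ref{sec-molecules} contains the estimate for molecules. In Section \ref{sec-hardy}, which is not used elsewhere, we note that the Hardy inequality of \cite{DLPV} needs no molecules. The main theorem is proved in Section \ref{sec-CZ} and its strongly singular version in Section \ref{sec-strong}.

\section{Notations and Definitions}\label{sec-notation}

Throughout, $0<p\le1\le s<\infty$ with $p<s$, and
$$
\gamma_p:=\frac np-n,\qquad N_p:=\lfloor\gamma_p\rfloor,\qquad \kappa:=\frac np-\frac ns .
$$
To a ball $B=B(x_B,r)$ we attach the radii $r_k:=2^kr$, $k\ge0$, and the partition of $\Rn$ into the sets $A_k=A_k(x_B,r)$ given by
$$
A_0:=B(x_B,2r),\qquad A_k:=\{x: r_k\le|x-x_B|<2r_k\}\quad(k\ge1).
$$
Constants implicit in $\lesssim$ may depend on the fixed parameters and on the operator, but not on the ball, the index $k$ or the function being estimated. As in \cite{DLPV}, we fix $\omega\ge0$ and put $\varphi_p(t):=[\log(1+1/(\omega t))]^{-1/p}$, with $\varphi_p=0$ if $\omega=0$. We only use that $\varphi_p$ is nondecreasing and that
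\begin{equation}\label{log}
\varphi_p(r)^p\log(2/r)\lesssim1\quad\text{for }0<r<1 .
\end{equation}

Choose $\phi\in C_c^\infty(B(0,1/2))$ with $\phi\ge0$ and $\int\phi=1$, and let $\phi_t(x)=t^{-n}\phi(x/t)$. The space $h^p(\Rn)$ consists of the tempered distributions $f$ for which
$$
\|f\|_{h^p}:=\|m_\phi f\|_{L^p}<\infty,\qquad m_\phi f:=\sup_{0<t<1}|\phi_t*f| .
$$
By \cite{Goldberg}, any other Schwartz function with nonzero integral gives an equivalent quasi-norm, and $h^p(\Rn)$ is complete and continuously embedded in $\Sch'(\Rn)$:
\begin{equation}\label{embedding}
|\langle f,\psi\rangle|\le C_\psi\|f\|_{h^p},\qquad\psi\in\Sch(\Rn).
\end{equation}

\begin{definition}
An atom associated to $B=B(x_B,r)$ is a function $a$ vanishing outside $B$ such that $\|a\|_{L^2}\le r^{n/2-n/p}$ and, in case $r<1$, $\int a(x)x^\alpha dx=0$ for $|\alpha|\le N_p$.
\end{definition}

Translates of atoms are atoms, and $\|a\|_{L^1}\lesssim r^{-\gamma_p}$. By Goldberg's atomic decomposition \cite[Lemma 5]{Goldberg}, for every $f\in h^p(\Rn)$ there are atoms $a_j$ and scalars $\lambda_j$ with
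\begin{equation}\label{atomic}
f=\sum_j\lambda_ja_j\ \text{ in }h^p(\Rn),\qquad\sum_j|\lambda_j|^p\lesssim\|f\|_{h^p}^p .
\end{equation}
In particular, $h^p\cap L^2$ is dense in $h^p$.

Finally, $m_\phi$ is dominated by the Hardy-Littlewood maximal operator, so it is of weak type $(s,s)$. Since $p<s$, Kolmogorov's inequality gives, for every set $E$ of finite measure,
\begin{equation}\label{kolmogorov}
\int_E(m_\phi u)^p\,dx\lesssim|E|^{1-p/s}\|u\|_{L^s}^p .
\end{equation}

\section{Approximate molecules on $h^p$}\label{sec-molecules}

We write the conditions of \cite{DLPV} in terms of annuli.

\begin{definition}\label{def-molecule}
Fix $\eps,C_0>0$. A measurable function $g$ is a molecule associated to $B=B(x_B,r)$ if
\begin{equation}\label{size}
\|g\|_{L^s(A_k)}\le C_0\,2^{-k\eps}\,r_k^{-\kappa}\quad\text{for all }k\ge0
\end{equation}
and, in case $r<1$, the moments $\nu_\alpha:=\int g(x)(x-x_B)^\alpha dx$ satisfy
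\begin{equation}\label{moments}
|\nu_\alpha|\le
\begin{cases}
C_0&\text{if }|\alpha|<\gamma_p,\\
C_0\,\varphi_p(r)&\text{if }|\alpha|=\gamma_p.
\end{cases}
\end{equation}
\end{definition}

By H\"older's inequality, \eqref{size} alone gives $\|g\|_{L^1(A_k)}\lesssim2^{-k\eps}r_k^{-\gamma_p}$. Hence, for each $0\le\theta<\gamma_p+\eps$,
\begin{equation}\label{weighted}
\int|g(x)|\,|x-x_B|^\theta dx\lesssim r^{\theta-\gamma_p}\sum_{k\ge0}2^{k(\theta-\gamma_p-\eps)}\lesssim r^{\theta-\gamma_p}.
\end{equation}
In particular, $g$ is integrable and the moments in \eqref{moments} exist.

\begin{proposition}\label{prop-molecule}
Every molecule $g$ satisfies $\|g\|_{h^p}\le C$, where $C$ depends only on $n,p,s,\eps,\omega,\phi$ and $C_0$.
\end{proposition}

\begin{proof}
We may assume $x_B=0$. Let $g_k$ be the restriction of $g$ to $A_{k-1}\cup A_k\cup A_{k+1}$, where $A_{-1}=\emptyset$. If $x\in A_k$ and $t\le r_k$, this union contains $B(x,t/2)$, so $\phi_t*g(x)=\phi_t*g_k(x)$. Therefore
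$$
m_\phi g\le m_\phi g_k+c_k\ \text{ on }A_k,\qquad\text{where }c_k:=\sup_{r_k<t<1}\|\phi_t*g\|_{L^\infty}
$$
and $c_k:=0$ if $r_k\ge1$. By \eqref{kolmogorov} and \eqref{size}, $\int_{A_k}(m_\phi g_k)^p\lesssim r_k^{\kappa p}\|g_k\|_{L^s}^p\lesssim2^{-k\eps p}$. Summing in $k$, we get
\begin{equation}\label{reduction}
\|g\|_{h^p}^p\lesssim1+\sum_{k:\,r_k<1}r_k^n\,c_k^p .
\end{equation}
If $r\ge1$ the sum is empty, so let $r<1$.

Fix $\theta$ with $\gamma_p<\theta<\min\{\gamma_p+\eps,N_p+1\}$. The derivatives of $\phi$ of order $N_p$ are H\"older continuous on $\Rn$ with exponent $\theta-N_p$. By Taylor's formula and scaling,
$$
\bigg|\phi_t(x-y)-\sum_{|\alpha|\le N_p}\frac{(-y)^\alpha}{\alpha!}\,\partial^\alpha\phi_t(x)\bigg|\lesssim t^{-n-\theta}|y|^\theta\quad\text{for all }x,y\in\Rn,\ t>0.
$$
Integrating against $g(y)$ and using \eqref{weighted}, we obtain
$$
\|\phi_t*g\|_{L^\infty}\lesssim r^{\theta-\gamma_p}\,t^{-n-\theta}+\sum_{|\alpha|\le N_p}|\nu_\alpha|\,t^{-n-|\alpha|}.
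$$
The right-hand side decreases in $t$, so its value at $t=r_k$ controls $c_k$. Since $n=(n+\gamma_p)p$, inequality \eqref{reduction} becomes
$$
\|g\|_{h^p}^p\lesssim1+\sum_{k\ge0}2^{-k(\theta-\gamma_p)p}+\sum_{|\alpha|\le N_p}|\nu_\alpha|^p\sum_{k:\,r_k<1}r_k^{(\gamma_p-|\alpha|)p}.
$$
The first series converges. If $|\alpha|<\gamma_p$, the last sum is geometric and bounded independently of $r$. If $|\alpha|=\gamma_p$, it has at most $\log_2(2/r)$ terms, all equal to $1$. Now \eqref{moments} and \eqref{log} finish the proof.
\end{proof}

\begin{remark}
A normalized $(p,s,\lambda,\omega)$ molecule in the sense of \cite{DLPV} satisfies \eqref{moments} with $C_0=\max\{1,\omega\}$, as well as $\|g\|_{L^s(B)}\le r^{-\kappa}$ and $\|g\,|\cdot-x_B|^{\lambda/s}\|_{L^s(B^c)}\le r^{\lambda/s-\kappa}$, where $\lambda>s\kappa$. These two bounds give \eqref{size} with $\eps=\lambda/s-\kappa$ and $C_0=2$. Thus Proposition \ref{prop-molecule} contains the norm estimates for molecules and approximate atoms in \cite[Section 3]{DLPV}.
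\end{remark}

\section{Hardy's inequality}\label{sec-hardy}

The following inequality, first stated by Goldberg, is derived in \cite[Theorem 4.1]{DLPV} from Fourier estimates for molecules. The classical argument with exact atoms (see \cite[Chapter III]{GR}) is enough.

\begin{theorem}
For $0<p\le1$ and $f\in h^p(\Rn)$,
$$
I(f):=\int_{\Rn}\frac{|\widehat f(\xi)|^p}{(1+|\xi|)^{n(2-p)}}\,d\xi\lesssim\|f\|_{h^p}^p .
$$
\end{theorem}

\begin{proof}
Let $a$ be an atom associated to a ball of radius $r$. If $r\ge1$, then $I(a)\lesssim\|a\|_{L^2}^p\le1$ by H\"older's inequality and Plancherel's theorem. If $r<1$, the same tools bound the part of $I(a)$ with $|\xi|>1/r$ by $C\|a\|_{L^2}^p\,r^{n(1-p/2)}\le C$. The vanishing moments give
$$
|\widehat a(\xi)|\lesssim r^{-\gamma_p}\min\{1,(r|\xi|)^{N_p+1}\}\le|\xi|^{\gamma_p},
$$
so the other part is at most $C\int_{|\xi|\le1/r}(r|\xi|)^{(N_p+1-\gamma_p)p}|\xi|^{-n}d\xi\lesssim1$. In both cases $\widehat a$ is uniformly bounded in $L^2((1+|\xi|)^{-2\gamma_p-n-1}d\xi)$. Hence, for the decomposition \eqref{atomic}, the series $\sum_j\lambda_j\widehat{a_j}$ converges absolutely to $\widehat f$ in that space and almost everywhere. It follows that $I(f)\le\sum_j|\lambda_j|^pI(a_j)\lesssim\|f\|_{h^p}^p$.
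\end{proof}

\section{Continuity of Calder\'on-Zygmund type operators}

\subsection{Inhomogeneous Calder\'on-Zygmund operators}\label{sec-CZ}

From now on $1\le s\le2$ and $p<s$. Let $T$ be a bounded linear operator on $L^2(\Rn)$ with kernel $K$, meaning that $\langle Tu,v\rangle=\iint K(x,y)u(y)v(x)\,dy\,dx$ for test functions $u,v$ with disjoint supports. We consider, for $\mu,\delta>0$, the conditions
\begin{equation}\label{decay}
|K(x,y)|\lesssim|x-y|^{-n-\mu},\qquad x\ne y,
\end{equation}
and
\begin{equation}\label{hormander}
\|K(\cdot,y)-K(\cdot,z)\|_{L^s(A_k(z,r))}\lesssim|A_k(z,r)|^{\frac1s-1}\,2^{-k\delta},\qquad|y-z|<r<1,\ k\ge1 .
\end{equation}
The operators in \cite[Theorem 5.3]{DLPV} satisfy both. We will not need the other kernel bounds assumed there, such as $|K(x,y)|\lesssim|x-y|^{-n}$ and the transpose of \eqref{hormander}.

\begin{proposition}\label{prop-size}
Assume \eqref{decay} and \eqref{hormander} with $\eps:=\min\{\mu,\delta\}-\gamma_p>0$. If $a$ is an atom associated to $B=B(x_B,r)$, then $Ta$ satisfies \eqref{size}, with $C_0$ independent of $a$ and $B$.
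\end{proposition}

\begin{proof}
For $k=0$, H\"older's inequality and the $L^2$ bound give $\|Ta\|_{L^s(A_0)}\lesssim r^{n/s-n/2}\|a\|_{L^2}\le r^{-\kappa}$.

Let $k\ge1$. Approximating $a$ in $L^2$ by functions in $C_c^\infty(B)$ and using \eqref{decay}, we see that $Ta(x)=\int_BK(x,y)a(y)\,dy$ for almost every $x\in A_k$. If $r\ge1$, then for $y\in B$ we have $\|K(\cdot,y)\|_{L^s(A_k)}\lesssim r_k^{n/s-n-\mu}\le r_k^{n/s-n}2^{-k\mu}$. If $r<1$, then $\int a=0$, so we may subtract $K(x,x_B)$ from the kernel and use \eqref{hormander}. In either case Minkowski's inequality yields
\[
\|Ta\|_{L^s(A_k)}\lesssim r^{-\gamma_p}\,r_k^{n/s-n}\,2^{-k\min\{\mu,\delta\}}=2^{-k\eps}r_k^{-\kappa}.\qedhere
\]
\end{proof}

Let $L^2_{N_p}(B)$ be the space of functions in $L^2(B)$ whose moments vanish up to order $N_p$. Its elements are multiples of atoms. For $|\alpha|\le N_p$, Proposition \ref{prop-size} and \eqref{weighted} therefore show that $u\mapsto\int(x-x_B)^\alpha Tu(x)\,dx$ is a bounded functional on this space. As in \cite{DLPV}, $T^*[(\cdot-x_B)^\alpha]$ denotes a function $F\in L^2(B)$ representing it:
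\begin{equation}\label{adjoint}
\int_{\Rn}(x-x_B)^\alpha\,Tu(x)\,dx=\int_BF(y)u(y)\,dy,\qquad u\in L^2_{N_p}(B).
\end{equation}
It is unique modulo polynomials of degree at most $N_p$. We write $P_B^{N_p}$ for the orthogonal projection of $L^2(B)$ onto these polynomials. We can now state and prove the main theorem.

\begin{theorem}[{\cite[Theorem 5.3]{DLPV}}]\label{main}
Let $0<p\le1\le s\le2$ with $p<s$. Let $T$ be a bounded linear operator on $L^2(\Rn)$ whose kernel satisfies \eqref{decay} and \eqref{hormander} with $\min\{\mu,\delta\}>\gamma_p$. Suppose there is a constant $C$ such that, for every ball $B=B(x_B,r)$ with $r<1$ and every $|\alpha|\le N_p$, the function $F=T^*[(\cdot-x_B)^\alpha]$ satisfies
\begin{equation}\label{campanato}
\left(\fint_B|F-P_B^{N_p}F|^2\,dy\right)^{1/2}\le
\begin{cases}
C\,r^{\gamma_p}&\text{if }|\alpha|<\gamma_p,\\
C\,r^{\gamma_p}\varphi_p(r)&\text{if }|\alpha|=\gamma_p.
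\end{cases}
\end{equation}
Then $\|Tf\|_{h^p}\lesssim\|f\|_{h^p}$ for all $f\in h^p\cap L^2$, and $T$ extends uniquely to a bounded operator on $h^p(\Rn)$.
\end{theorem}

\begin{proof}
Let $a$ be an atom associated to $B=B(x_B,r)$. By Proposition \ref{prop-size}, $Ta$ satisfies \eqref{size}. If $r<1$, then \eqref{adjoint} and the Cauchy-Schwarz inequality give
$$
\left|\int(x-x_B)^\alpha\,Ta(x)\,dx\right|=\left|\int_B(F-P_B^{N_p}F)\,a\,dy\right|\lesssim r^{-\gamma_p}\left(\fint_B|F-P_B^{N_p}F|^2\,dy\right)^{1/2},
$$
so \eqref{campanato} implies \eqref{moments}. By Proposition \ref{prop-molecule},
\begin{equation}\label{uniform}
\|Ta\|_{h^p}\lesssim1\quad\text{for every atom }a.
\end{equation}

The rest of the proof uses only \eqref{uniform} and the $L^2$ bound. For $0<t<1$, convolution with $\phi_t$ is bounded from $h^p$ to $L^p$ by definition, and from $h^p$ to $L^\infty$ by \eqref{embedding} and translation invariance. Hence it is bounded from $h^p$ to $L^2$. Decomposing $f\in h^p\cap L^2$ as in \eqref{atomic}, we get
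$$
\langle T(\phi_t*f),\psi\rangle=\sum_j\lambda_j\,\langle T(\phi_t*a_j),\psi\rangle,\qquad\psi\in\Sch(\Rn).
$$
Now $\phi_t*a_j=\int\phi_t(z)\,a_j(\cdot-z)\,dz$ is an average of atoms, the integral converging in $L^2$. By \eqref{embedding} and \eqref{uniform}, the pairings on the right are thus bounded uniformly in $j$ and $t$. Moreover, $\sum_j|\lambda_j|<\infty$, and as $t\to0$ we have $\phi_t*f\to f$ and $\phi_t*a_j\to a_j$ in $L^2$. Dominated convergence gives $Tf=\sum_j\lambda_jTa_j$ in $\Sch'(\Rn)$. Consequently $m_\phi(Tf)\le\sum_j|\lambda_j|\,m_\phi(Ta_j)$, and
$$
\|Tf\|_{h^p}^p\le\sum_j|\lambda_j|^p\,\|Ta_j\|_{h^p}^p\lesssim\|f\|_{h^p}^p .
$$
The extension follows by density and completeness.
\end{proof}

\begin{remark}
In \eqref{hormander} one may replace $K(x,z)$ by any polynomial in $y$ of degree at most $N_p$ whose coefficients are measurable functions of $x$ depending on $B(z,r)$, for example a Taylor polynomial of the kernel. The proof is unchanged, because small atoms annihilate such polynomials. Kernel conditions of this kind are studied in \cite{LV}.
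\end{remark}

\subsection{Strongly singular operators}\label{sec-strong}

We turn to the inhomogeneous version, introduced in \cite{DLPV}, of the operators of \'Alvarez and Milman \cite{AM}. Let $\delta>0$, $0<\sigma\le1$ and $(1-\sigma)\frac n2\le\beta<\frac n2$. We take $\beta>0$, since $\beta=0$ forces $\sigma=1$, which is the setting of Theorem \ref{main}. Put
$$
\frac1q:=\frac12+\frac\beta n,\qquad
\rho:=\frac{\frac n2-\beta+\delta}{\frac n2+\frac\delta\sigma},\qquad
\frac1{p_0}:=\frac12+\frac{\beta}{n(1-\rho)}=\frac12+\frac{\beta\left(\frac\delta\sigma+\frac n2\right)}{n\left(\frac\delta\sigma-\delta+\beta\right)},
$$
and note that $0<\rho\le\sigma$ and $\rho<1$. Condition \eqref{hormander} is replaced by
\begin{equation}\label{hormander-strong}
\|K(\cdot,y)-K(\cdot,z)\|_{L^s(A_k(z,r^\rho))}\lesssim|A_k(z,r^\rho)|^{\frac1s-1+\frac\delta n\left(\frac1\rho-\frac1\sigma\right)}\,2^{-\frac{k\delta}\rho},\qquad|y-z|<r<1,\ k\ge1.
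\end{equation}
For $p>p_0$ the next result is \cite[Theorem 5.8]{DLPV}. We associate $Ta$ to a ball of radius $r^\rho$ instead of $r$, which shortens the computation and also covers $p=p_0$.

\begin{theorem}
Let $0<p\le1\le s\le2$ with $p<s$. Let $T$ be linear and bounded on $L^2(\Rn)$ and from $L^q(\Rn)$ to $L^2(\Rn)$, with a kernel satisfying \eqref{hormander-strong} and \eqref{decay} for some $\mu>\gamma_p$. Suppose that $p>p_0$, or that $p=p_0$ and $\sigma<1$. If \eqref{campanato} holds, then $T$ extends to a bounded operator on $h^p(\Rn)$.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{uniform}. Let $a$ be an atom associated to $B(x_B,r)$. If $r\ge1$, the proof of Proposition \ref{prop-size} shows that $Ta$ is a molecule with $\eps=\mu-\gamma_p$. If $r<1$, set $R=r^\rho$, $R_k=2^kR$, $\eps=\delta/\sigma-\gamma_p$ and
$$
\tau:=\beta-(1-\rho)\left(\gamma_p+\frac n2\right)=\delta-\gamma_p-\rho\eps,
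$$
where the equality follows from the definition of $\rho$. We have $\tau=n(1-\rho)(1/p_0-1/p)$ and $(1-\rho)\eps=\tau+\delta(1/\sigma-1)$, so the hypothesis on $p$ gives $\tau\ge0$ and $\eps>0$. By the $L^q$-$L^2$ bound,
$$
\|Ta\|_{L^s(A_0(x_B,R))}\lesssim R^{\frac ns-\frac n2}\|a\|_{L^q}\lesssim R^{\frac ns-\frac n2}\,r^{\beta-\gamma_p-\frac n2}=r^\tau R^{-\kappa}.
$$
For $k\ge1$, the right-hand side of \eqref{hormander-strong} is a constant multiple of $r^\delta R_k^{n/s-n-\delta/\sigma}$. Using $\int a=0$ and Minkowski's inequality as before,
$$
\|Ta\|_{L^s(A_k(x_B,R))}\lesssim r^{\delta-\gamma_p}R_k^{-\kappa-\eps}=r^\tau\,2^{-k\eps}R_k^{-\kappa}.
$$
Since $r^\tau\le1$, the function $Ta$ satisfies \eqref{size} for the ball $B(x_B,R)$. In particular, \eqref{adjoint} again defines $T^*[(\cdot-x_B)^\alpha]$. As in the proof of Theorem \ref{main}, \eqref{campanato} gives \eqref{moments}, which remains true with $R$ in place of $r$ because $\varphi_p(r)\le\varphi_p(R)$. Proposition \ref{prop-molecule} now yields \eqref{uniform}.
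\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} J. \'Alvarez and M. Milman, \emph{$H^p$ continuity properties of Calder\'on-Zygmund-type operators}, J. Math. Anal. Appl. \textbf{118} (1986), 63--79.

\bibitem{BL} T. A. Bui and F. K. Ly, \emph{Calder\'on-Zygmund operators on local Hardy spaces}, Potential Anal. \textbf{60} (2024).

\bibitem{CPV} J. Coacalle, T. Picon and C. Vasconcelos, \emph{Cancellation conditions and boundedness of inhomogeneous Calder\'on-Zygmund operators on local Hardy spaces associate with spaces of homogeneous type}, arXiv:2412.14994.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Extensions of Hardy spaces and their use in analysis}, Bull. Amer. Math. Soc. \textbf{83} (1977), 569--645.

\bibitem{DLPV} G. Dafni, C. H. Lau, T. Picon and C. Vasconcelos, \emph{Inhomogeneous cancellation conditions and Calder\'on-Zygmund type operators on $h^p$}, Nonlinear Anal. \textbf{225} (2022); arXiv:2112.12570.

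\bibitem{DLPV2} G. Dafni, C. H. Lau, T. Picon and C. Vasconcelos, \emph{Necessary cancellation conditions for the boundedness of operators on local Hardy spaces}, arXiv:2210.05786.

\bibitem{DY} G. Dafni and H. Yue, \emph{Some characterizations of local bmo and $h^1$ on metric measure spaces}, Anal. Math. Phys. \textbf{2} (2012), 285--318.

\bibitem{DHZ} W. Ding, Y. Han and Y. Zhu, \emph{Boundedness of singular integral operators on local Hardy spaces and dual spaces}, Potential Anal. \textbf{55} (2021).

\bibitem{ElA} M. El Aoumari, \emph{Critical molecular theory and the maximal admissible class for Goldberg-type splittings of $h^p(\Rn)$, $0<p\le1$}, arXiv:2608.14960.

\bibitem{GR} J. Garc\'ia-Cuerva and J. L. Rubio de Francia, \emph{Weighted norm inequalities and related topics}, North-Holland, Amsterdam, 1985.

\bibitem{Goldberg} D. Goldberg, \emph{A local version of real Hardy spaces}, Duke Math. J. \textbf{46} (1979), 27--42.

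\bibitem{Komori} Y. Komori, \emph{Calder\'on-Zygmund operators on $H^p(\Rn)$}, Sci. Math. Jpn. \textbf{53} (2001), 65--73.

\bibitem{Lau} C. H. Lau, \emph{Approximate cancellation, singular integral operators, and duality on twisted Hardy spaces}, arXiv:2611.40831.

\bibitem{LV} C. H. Lau and C. Vasconcelos, \emph{On the kernel conditions of operators mapping atoms to molecules in local Hardy spaces}, arXiv:2503.04604.

\bibitem{MSV} S. Meda, P. Sj\"ogren and M. Vallarino, \emph{On the $H^1$-$L^1$ boundedness of operators}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2921--2931.

\bibitem{NS} E. Nakai and Y. Sawano, \emph{Hardy spaces with variable exponents and generalized Campanato spaces}, J. Funct. Anal. \textbf{262} (2012), 3665--3748.

\bibitem{Stein} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, Princeton, 1993.

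\bibitem{TW} M. H. Taibleson and G. Weiss, \emph{The molecular characterization of certain Hardy spaces}, Ast\'erisque \textbf{77} (1980), 67--149.

\bibitem{YZ} D. Yang and Y. Zhou, \emph{A boundedness criterion via atoms for linear operators in Hardy spaces}, Constr. Approx. \textbf{29} (2009), 207--218.

\end{thebibliography}

\end{document}
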